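\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corr}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\one}{\mathbb I}

\begin{document}

\title{Pandora's Box Problem Beyond Tree Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Pandora's Box Problem with order constraints, a player pays to open boxes with random rewards, keeps the best reward, and may open a box only after certain others. Boodaghians, Fusco, Lazos and Leonardi solved the problem when the constraints form a tree. When a budget-like constraint is added to the tree, they obtained half of the expected reward of any strategy, minus its expected cost.

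We raise one half to $1-\eps$, for every constraint whose feasible sets are recognized by a small dynamic program. This covers precedence graphs of bounded treewidth, where our scheme is an EPTAS, and the same graphs with polynomially bounded budgets, where it is a PTAS.

We also show that neither the error nor the form of the running time can be avoided. Adding a single arc to a tree makes the problem strongly NP-hard. So does adding a cardinality constraint, which shows that adaptive ProbeMax has no FPTAS. Our running time is doubly exponential in $\poly(1/\eps)$, and for general width this is necessary under the Exponential Time Hypothesis. For arbitrary acyclic graphs we rule out every constant factor, unless NP has quasi-polynomial Las Vegas algorithms.
\end{abstract}

\section{Introduction}

Weitzman's Pandora's Box Problem~\cite{weitzman} describes search with costly inspection. Each box $b$ has a cost $c_b$ and an independent random reward $X_b$ of known distribution. A strategy $\pi$ opens boxes one by one, and may adapt to what it sees. If $S(\pi)$ is the set it has opened when it stops, its value is
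\[
\val(\pi)=R(\pi)-K(\pi),\qquad R(\pi)=\E\Big[\max_{b\in S(\pi)}X_b\Big],\qquad K(\pi)=\E\Big[\sum_{b\in S(\pi)}c_b\Big].
\]

Boodaghians, Fusco, Lazos and Leonardi~\cite{BFLL} added order constraints, as in a research program where one experiment makes others possible. Their main theorem says that, if every box has at most one prerequisite, then a threshold strategy is optimal and can be computed in polynomial time.

Trees leave out two common features. Two lines of research may lead to the same experiment, and all lines may draw on one budget. In both cases the best order of exploration can depend on the rewards observed~\cite{BFLL}. This paper asks how much of the tractability of trees survives. We show that exact optimization is lost at once, while near-optimal search remains possible for a much larger class of constraints.

\subsection{Overview of Results and Methods}

A costly empty box placed before all the others can shift the optimum to nearly zero, so ordinary approximation ratios are out of reach (Remark~\ref{rem:ratio}). We use the benchmark of~\cite{BFLL}.

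\begin{definition}\label{def:appx}
A feasible strategy $\hat\pi$ is \emph{$C$-approximately optimal} if $\val(\hat\pi)\ge C\cdot R(\pi)-K(\pi)$ for every feasible strategy $\pi$.
\end{definition}

The terms PTAS, EPTAS and FPTAS refer to this benchmark with $C=1-\eps$. Throughout, $n$ is the number of boxes and $L$ is the bit length of the input.

\subsubsection{Approximation Results.}

Informally, a constraint has \emph{width} $w$ if a dynamic program with $w$ states per node decides which sets are feasible. It is \emph{stepwise} if one can pass from a feasible set to any feasible superset one box at a time. Section~\ref{sec:model} gives the definitions.

\begin{thm}\label{thm:main}
Given a stepwise constraint with a decomposition of width $w$, and $\eps\in(0,1)$, a $(1-\eps)$-approximately optimal strategy can be computed deterministically in time
\[
(2w)^{2^{\poly(1/\eps)}}\cdot L^{O(1)}.
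\]
\end{thm}

\begin{corr}\label{cor:tw}
Let the order constraints be given by a DAG whose underlying graph has treewidth $\tau$, where each box other than a source requires either one or all of its parents. A $(1-\eps)$-approximately optimal strategy can be computed in time $f(\tau,\eps)L^{O(1)}$. For fixed $\tau$, there is still a PTAS if we add a downwards-closed constraint with an oblivious feasibility oracle, such as a constant number of knapsack constraints with polynomial capacities.
\end{corr}

For a tree with an oblivious constraint, the factor obtained in~\cite{BFLL} is $1/2$. We know of no earlier approximation scheme for that case or for bounded treewidth. The factor $1/2$ comes from an adaptivity gap: under any prefix-closed constraint, some fixed set is $1/2$-approximately optimal. Our proof extends that statement too.

\begin{thm}\label{thm:rounds}
Under every prefix-closed constraint, some $(1-\eps)$-approximately optimal strategy opens its boxes in $O(\eps^{-6})$ batches and makes decisions only between batches.
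\end{thm}

There are two difficulties.
\begin{itemize}
\item[(i)] \textbf{Access.} Opening a box may unlock better ones, so the value of the remaining instance is not monotone in the set opened. Monotonicity returns if we include the costs already paid. We end a batch whenever this total value has fallen appreciably for some possible best reward.
\item[(ii)] \textbf{Scale.} A strategy may incur most of its cost and reward on very unlikely branches, so no single discretization fits it. We cut it into phases according to the amount spent. Each phase can be imitated from the start by paying again for the boxes before it.
\end{itemize}

\subsubsection{Impossibility and Hardness Results.}

The exact theorem for trees does not survive either of the smallest extensions.

\begin{thm}\label{thm:hard}
Computing an optimal strategy is strongly NP-hard, and there is no FPTAS unless $\mathrm{P}=\mathrm{NP}$, in each of these cases:
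\begin{itemize}
\item[(i)] the precedence graph is a rooted tree plus one arc, and a box requires any one of its parents;
\item[(ii)] there are no order constraints and no costs, and at most $n-1$ boxes may be opened.
\end{itemize}
\end{thm}

Case (ii) is adaptive ProbeMax. Fu, Li and Xu~\cite{FLX} note that its intractability was unknown, and we are not aware of a later proof. Next, the double exponential in Theorem~\ref{thm:main} is needed.

\begin{thm}\label{thm:eth}
The task in Theorem~\ref{thm:main} is NP-hard for $\eps=\Theta(\log^{-3}L)$. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $(wL)^{2^{o(\eps^{-1/3})}}$.
\end{thm}

Finally, some restriction on the constraint is needed. For both classes below, the factor ruled out in~\cite{BFLL} is $0.9997$, assuming $\mathrm P\ne\mathrm{NP}$.

\begin{thm}\label{thm:wide}
Fix $\delta\in(0,1/2)$. No polynomial-time algorithm finds a $C$-approximately optimal strategy
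\begin{itemize}
\item[(i)] for arbitrary DAGs with $C=(\log n)^{-1+\delta}$, unless NP has quasi-polynomial Las Vegas algorithms;
\item[(ii)] for a forest and a partition matroid with $C=n^{-1/2+\delta}$, unless $\mathrm P=\mathrm{NP}$.
\end{itemize}
\end{thm}

\subsection{Related Work}

Beyhaghi and Cai~\cite{survey} survey the variants of the problem. Later work on ordered inspection includes Markovian rewards on forests~\cite{markov} and nested boxes in matchings~\cite{nested}. Nonobligatory inspection is another variant that is NP-hard and has a PTAS~\cite{FLL}. Dughmi et al.~\cite{batched} study a model in which batches have capacities and setup costs. The adaptivity gap in~\cite{BFLL} follows Bradac, Singla and Zuzic~\cite{BSZ}.

The closest algorithms are the PTAS of Fu, Li and Xu~\cite{FLX} and the EPTAS of Segev and Singla~\cite{SS} for adaptive ProbeMax. They build on the block-adaptive policies of~\cite{BGK,LY}, and do not treat order constraints. From this line of work we take the overall plan: find a decision tree of constant size whose nodes are batches, and describe each batch by a short signature. For non-adaptive selection under general constraints, signatures and the replacement of large rewards by their mean appear in~\cite{chen,liu}. We also use Brent's balancing of trees~\cite{brent}, Lampis's geometric rounding of dynamic programs~\cite{lampis}, and an averaging argument in the style of the shifting technique~\cite{HM}.

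The objective that emerges in the proof of Theorem~\ref{thm:hard}(ii) is min-sum set cover~\cite{FLT}. Theorem~\ref{thm:wide} encodes a linear objective by rare rewards, as Liu~\cite{liu} does for independent sets in the non-adaptive setting. Group Steiner Tree is also the source of hardness for precedence-constrained covering in~\cite{SD}.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{The problem.}
The set of boxes is $B$. Costs and rewards are nonnegative, and each distribution is a finite list of rational values and probabilities. A constraint is a family $\F\subseteq2^B$ containing $\emptyset$. A strategy is feasible if the set it has opened is always in $\F$. More generally, a \emph{prefix-closed} constraint is a family of sequences of distinct boxes that is closed under taking prefixes.

A randomized strategy is a mixture of deterministic ones, so in Definition~\ref{def:appx} we may take $\pi$ deterministic. An algorithm outputs a deterministic strategy whose next move can be computed within the algorithm's time bound. We write $c(S)=\sum_{b\in S}c_b$ and $x\vee y=\max\{x,y\}$. An empty maximum is $0$.

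\paragraph{Stepwise constraints.}
We call $\F$ \emph{stepwise} if, whenever $S\subsetneq T$ are both in $\F$, some $b\in T\setminus S$ has $S+b\in\F$. Intersecting with a downwards-closed family preserves this property.

\paragraph{Width.}
A \emph{decomposition of width $w$} is a nondeterministic tree automaton for $\F$. It consists of a rooted binary tree whose leaves are the boxes, with at most $w$ states at each node, and the following rules. Each leaf lists allowed pairs of a bit and a state. Each internal node lists allowed triples of states for itself and its two children. The root lists accepting states. A set $S$ is in $\F$ exactly when states can be assigned according to all the rules, with leaf $b$ carrying the bit $\one[b\in S]$. Membership can then be tested in polynomial time.

\paragraph{Oblivious oracles.}
Following~\cite{BFLL}, an \emph{oblivious feasibility oracle} is a set function $D$ with polynomially many values. One can efficiently compute $D(S+b)$ from $D(S)$ and $b\notin S$, and decide the feasibility of $S$ from $D(S)$.

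\medskip
Corollary~\ref{cor:tw} follows from Theorem~\ref{thm:main} and the next claim.

\begin{claim}
A DAG constraint as in Corollary~\ref{cor:tw} is stepwise, and a decomposition of width $2^{O(\tau)}$ can be computed in time $2^{O(\tau)}n^{O(1)}$. Adding an oblivious oracle with $d$ values multiplies the width by at most $d^2$.
\end{claim}
\begin{proof}
A set is feasible exactly when each of its boxes has the required parents in the set. If $S\subsetneq T$ are feasible, the first box of $T\setminus S$ in topological order can be added to $S$.

Compute a nice tree decomposition of width $O(\tau)$ in which each arc is introduced once and each box is forgotten once~\cite[Chapter 7]{book}. For each box in the current bag, a state records whether it is open, and whether an arc from an open parent has been introduced below. We reject an arc from a closed parent to an open box that requires all its parents. When an open box that requires one parent is forgotten, we check its flag. The leaf of each box is attached where the box is forgotten, and its bit is compared with the state. Nodes with one child and subtrees with no box are eliminated by composing rules.

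For the oracle, order the leaves from left to right. Add two values of $D$ to the state of a node: the value on the part of $S$ before the node's leaves, and the value on the part up to and including them. Their consistency is a local condition.
\end{proof}

\section{Near-Optimal Search on Constraints of Small Width}

Let $\eps=1/\ell$ for an integer $\ell\ge20$, and put $\eta=4^{-\ell}$. We will obtain the factor $1-19\eps$, which suffices after rescaling $\eps$. Call a strategy \emph{$\theta$-bounded} if it never spends more than $\theta$. Let $\OPT(\theta)$ be the best value of such a strategy. We first solve the problem at one scale.

\begin{claim}\label{cl:scale}
Given a scale $\theta>0$ of polynomial bit length, we can compute a feasible strategy $\pi_\theta$ and its value within the time bound of Theorem~\ref{thm:main}. If $\OPT(2\theta)\le2\theta$, then every $\theta$-bounded $\pi$ satisfies
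\[
\val(\pi_\theta)\ \ge\ (1-3\eps)R(\pi)-(1+3\eps)K(\pi)-3\eta\theta .
\]
\end{claim}

Sections~\ref{sec:disc}--\ref{sec:dp} prove this claim. There we normalize $\theta=1$ and assume $\OPT(2)\le2$. The assumption is used only in the analysis.

\subsection{Discretizing the Rewards}\label{sec:disc}

Put $H=4/\eps$, and call a reward \emph{large} if it is at least $H$. The \emph{levels} are $v_0=0$ and the numbers $v_j=\eta(1+\eps)^{j-1}$, $j\ge1$, that are smaller than $H$. There are $m=O(\eps^{-2})$ positive levels.

Generate $X_b$ from two independent variables. The first, $Z_b$, is distributed as $X_b\one[X_b\ge H]$. The second, $X'_b$, is distributed as $X_b$ conditioned on not being large, and is $0$ if $X_b$ is always large. Set $X_b=Z_b$ if $Z_b>0$, and $X_b=X'_b$ otherwise. Let $Y_b$ be $X'_b$ rounded down to a level, and let $e_b=\E Z_b$.

If $S\in\F$ and $c(S)\le2$, we can open exactly $S$, so $\E\max_SX_b\le4$. By Markov's inequality,
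\begin{equation}\label{eq:rare}
\Prob(\text{some box of $S$ is large})\le\eps,\qquad\text{and hence}\qquad e(S)\le\frac4{1-\eps}\le5 .
\end{equation}
For the second bound, count $Z_b$ on the event that no other box of $S$ is large.

In the \emph{surrogate instance}, box $b$ reveals $Y_b$ and pays a sure bonus $e_b$. For a strategy with final set $S$, define
\[
U_\mu=\E\Big[\max_{b\in S}Y_b+e(S)-\mu\,c(S)\Big].
\]
Let $U^*$ be the maximum of $U_{1+3\eps}$ over $1$-bounded surrogate strategies. By \eqref{eq:rare}, $0\le U^*\le H+5$.

A real strategy $\pi$ is also a randomized surrogate strategy: on seeing $Y_b$, it samples $X'_b$ and $Z_b$ itself. We have $\max_SX_b\le\eta+(1+\eps)\max_SY_b+\sum_SZ_b$. The decision to open $b$ is independent of $Z_b$, so the last sum has mean $\E\,e(S)$. Thus every $1$-bounded $\pi$ satisfies
\begin{equation}\label{eq:forward}
U^*\ \ge\ (1-\eps)R(\pi)-(1+3\eps)K(\pi)-\eta .
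\end{equation}

\begin{definition}
Consider the tree whose nodes $u$ are the strings of fewer than $k$ levels. A \emph{plan} of depth $k$ assigns a set $S_u\in\F$ to each node, containing the set of its parent. The \emph{batch} $A_u$ consists of the boxes of $S_u$ that are not in the parent's set. At the root, $A_u=S_u$.
\end{definition}

In the surrogate instance, a plan starts at the root. At node $u$ it opens $A_u$, and moves to the child labelled $\max_{A_u}Y_b$. It stops after $k$ batches. This is feasible because $\F$ is stepwise. In the real instance it does the same using the rounded rewards, except that it stops after any batch containing a large reward.

\begin{claim}\label{cl:back}
If $c(S_u)\le2$ for all $u$, the real value of the plan is at least $(1-\eps)$ times its surrogate value $U_{1+2\eps}$.
\end{claim}
\begin{proof}
Condition on all the $X'_b$. This fixes the final set $S$ of the surrogate run, and the real run opens a subset of $S$. If no box of $S$ is large, the real reward is at least $\max_SY_b$. If $b$ is the only large box of $S$, the real run opens $b$ and receives $Z_b$. By \eqref{eq:rare} and independence, the conditional expected reward is at least $(1-\eps)(\max_SY_b+e(S))$. The cost is at most $c(S)\le(1-\eps)(1+2\eps)c(S)$.
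\end{proof}

\subsection{Opening the Boxes in Batches}

\begin{claim}\label{cl:batch}
For some $k=O(\eps^{-6})$ depending only on $\eps$, there is a plan of depth $k$ with $c(S_u)\le1$ for all $u$ and $U_{1+2\eps}\ge(1-\eps)U^*-\eta$.
\end{claim}
\begin{proof}
Suppose $S$ has been opened and the best level seen is $y$. Let $W(S,y)$ be the optimal expected final payoff for $U_{1+3\eps}$ over $1$-bounded continuations, \emph{including the costs and bonuses of $S$}. Then $W(\emptyset,0)=U^*$, and $W$ is nondecreasing in $y$.

If opening $b$ is allowed, then $W(S,y)\ge\E W(S+b,y\vee Y_b)\ge W(S+b,y)$. Consequently $W(S,y)\le W(\emptyset,y)\le y+U^*$. Stopping gives $W(S,y)\ge y-2c(S)$. Hence the deficit
\[
\Delta(S,y)=y+U^*+\eta-W(S,y)
\]
never decreases as boxes are opened and $y$ is held fixed, and
\begin{equation}\label{eq:deficit}
\eta\ \le\ \Delta(S,y)\ \le\ \eta+U^*+2c(S)\ \le\ H+8 .
\end{equation}
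Put $\delta=\eps/(2m)$. The \emph{class} of $S$ is the vector of integers $\lfloor\log_{1+\delta}(\Delta(S,y)/\eta)\rfloor$, indexed by all levels $y$. Along any allowed sequence of boxes, the class changes at most
\[
J=(m+1)\big\lceil\log_{1+\delta}((H+8)/\eta)\big\rceil=O(\eps^{-6})
\]
times.

Fix an optimal strategy whose moves depend only on $(S,y)$. From state $(S,y)$, let $b_1,\dots,b_r$ be the boxes it opens if none of them exceeds $y$. Put $S_j=S\cup\{b_1,\dots,b_j\}$. If $r=0$, our plan stops, meaning that all further batches are empty. Otherwise its next batch is $b_1,\dots,b_i$, where $i\le r$ is maximal such that $S_1,\dots,S_i$ have the same class. The new state is $(S_i,y')$, where $y'=y\vee\max_{j\le i}Y_{b_j}$.

At most $m$ batches raise $y$. Any other batch is either the last one, or is followed by a batch that starts with $b_{i+1}$ and so changes the class. Thus depth $k=m+J+1$ suffices.

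We compare one batch with the optimal strategy. If no box of the batch exceeds $y$, both reach $(S_i,y)$. Otherwise let $b_j$ be the first box that exceeds $y$, and let $x=Y_{b_j}$. The optimal strategy reaches $(S_j,x)$, and the plan reaches $(S_i,y')$ with $y'\ge x$. Since $S_j$ and $S_i$ have the same class,
\[
W(S_i,y')\ \ge\ W(S_i,x)\ \ge\ W(S_j,x)-\delta\,\Delta(S_j,x).
\]
The expectation of $W$ at the state reached by the optimal strategy is $W(S,y)$. So the plan loses only in the at most $m$ batches that raise $y$. By \eqref{eq:deficit}, each loss is at most $\delta(\eta+U^*+2c(\hat S))$, where $\hat S$ is the plan's final set. When the plan stops, $W$ equals its payoff. Summing over batches,
\[
U_{1+3\eps}\ \ge\ U^*-\tfrac\eps2(\eta+U^*)-\eps\,\E c(\hat S).
\]
Moving the last term to the left proves the claim.
\end{proof}

\subsection{Finding a Plan}\label{sec:dp}

Let $M=2^{\poly(1/\eps)}$ be the number of nodes of a plan, and put $\gamma=\eta/(100kmH)$. Give each box the vector
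\[
\big(\min\{c_b,10\},\ \min\{e_b,10\},\ \Prob(Y_b\ge v_1),\ \dots,\ \Prob(Y_b\ge v_m)\big),
\]
with entries below $\gamma/n$ replaced by $0$. For a set of boxes, add the first two coordinates, and combine the others by $p\oplus q=1-(1-p)(1-q)$. The \emph{signature} of a plan lists these vectors for all its batches. It has $d=(m+2)M$ coordinates, each either $0$ or in $[\gamma/n,10n]$.

Both operations preserve relative errors. For $\oplus$, this follows from monotonicity and from $(\lambda p)\oplus(\lambda q)\ge\lambda(p\oplus q)$ for $\lambda\in[0,1]$.

\begin{claim}\label{cl:dp}
Within the time bound of Theorem~\ref{thm:main}, we can list plans so that every plan of depth $k$ has a listed plan whose signature agrees with its own, coordinate by coordinate, within a factor $1+\gamma$.
\end{claim}
\begin{proof}
Run $M$ copies of the automaton in parallel, one for each $S_u$. There are at most $w^M$ joint states at each node of the decomposition. Leaf $b$ chooses the set $\{u:b\in S_u\}$, which must be closed under descendants. This choice determines the contribution of $b$ to the signature. Accepting runs therefore describe exactly the plans.

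To limit the accumulation of errors, we split the decomposition in a balanced way. Let $[t]$ be the subtree at node $t$. For a descendant $s$ of $t$, let $[t,s]$ be $[t]$ with a hole in place of $[s]$. These are the \emph{pieces}, and the size of a piece is its number of boxes.
\begin{itemize}
\item For $[t]$ of size at least $2$, descend to the larger child until reaching a node $s$ with at most two thirds of the boxes. Split into $[s]$ and $[t,s]$. Both have at most two thirds of the size.
\item For $[t,s]$ with $t\neq s$, let $t=t_0,\dots,t_r=s$ be the connecting path. Choose $j<r$ so that $[t,t_j]$ and $[t_{j+1},s]$ each have at most half the size. Split into these two pieces and the subtree at the other child of $t_j$. The rule at $t_j$ joins them.
\end{itemize}
The recursion ends at single leaves and empty pieces. Every two steps shrink the size by a constant factor or end the recursion. So it has $h=O(\log 2n)$ layers and $O(n)$ pieces.

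Divide the range of each coordinate into $\{0\}$ and intervals of ratio $1+\gamma/(2h)$. This divides the signatures into cells. For each piece, each choice of joint states at its at most two boundary nodes, and each cell, store at most one partial plan. Fill the table of a piece by trying all compatible combinations of entries from its at most three parts.

By induction, every partial plan has a stored one with the same boundary states, and the error factor grows by at most $1+\gamma/(2h)$ per layer. At the root it is at most $1+\gamma$. We list the accepting entries.

The number of cells is at most $(O(\gamma^{-2}\log^22n))^d\le(d/\gamma)^{O(d)}n$, using $(\ln x)^a\le a^ax$. The running time is a fixed polynomial in this number, $(2w)^M$ and $L$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:scale}]
We compute the real value of each listed plan exactly and let $\pi_\theta$ be the best. The evaluation propagates the joint distribution of the current node and the largest reward, and takes time polynomial in $M$ and $L$.

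Let $P$ be the plan of Claim~\ref{cl:batch}, and $P'$ a listed plan with nearly the same signature. By \eqref{eq:rare}, the coordinates for $P$ are at most $5$. Those for $P'$ are therefore below $10$, so the caps affect neither plan. Discarding small entries changes a coordinate by at most $\gamma$. Hence each of
\[
c(A_u),\qquad e(A_u),\qquad \Prob\Big(\max_{A_u}Y_b\ge v_j\Big)
\]
differs between the two plans by at most $7\gamma$. In particular, all sets of $P'$ cost at most $1+7k\gamma\le2$.

At each node, the two distributions of the next child are within $7m\gamma$ in total variation. We can thus couple the surrogate runs to follow the same branch except with probability $7km\gamma$. On the same branch their payoffs differ by at most $21k\gamma$. All payoffs lie in $[-4,H+5]$. So the two values of $U_{1+2\eps}$ differ by at most $7km\gamma(H+9)+21k\gamma\le\eta$.

By Claims~\ref{cl:back} and~\ref{cl:batch}, $\val(\pi_\theta)\ge(1-\eps)^2U^*-2\eta$. Now apply \eqref{eq:forward}.
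\end{proof}

\subsection{From One Scale to All Scales}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\pi_\theta$ for all $\theta=2^i$ with $|i|\le L+2\ell$. Return the best of these and the empty strategy, and let $A\ge0$ be its value.

Fix a deterministic strategy $\pi$, and write $R=R(\pi)$ and $K=K(\pi)$. We show that $A\ge(1-19\eps)R-K$. We may assume $A<R$ and $K<R$, since otherwise this is immediate. All rewards and the total cost are at most $2^L$. Also $R\ge2^{-L}$, since $R>0$ and its denominator divides the product of the denominators in the input. All scales used below are therefore among those tried.

\smallskip\noindent\textbf{Every power of two $\theta\ge R$ satisfies $\OPT(2\theta)\le2\theta$.}
Suppose not, and let $\theta^*$ be the largest power of two with $\OPT(\theta^*)>\theta^*$. Then $2R\le\theta^*\le2^L$ and $\OPT(2\theta^*)\le2\theta^*$. Apply Claim~\ref{cl:scale} to a $\theta^*$-bounded strategy of value above $\theta^*$. It gives $A\ge(1-9\eps-3\eta)\theta^*\ge\theta^*/2\ge R$, a contradiction.

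Write $\varphi=(1-3\eps)R(\cdot)-(1+3\eps)K(\cdot)$. For these scales, Claim~\ref{cl:scale} says that every $\theta$-bounded $\pi'$ has
\begin{equation}\label{eq:phi}
\varphi(\pi')\le A+3\eta\theta .
\end{equation}

\noindent\textbf{Cutting $\pi$ into phases.}
Let $\theta_0$ be a power of two in $[R,2^\ell R)$, and put $\theta_i=\theta_0\eta^{-i}$. Let $Q$ be the random total cost paid by $\pi$. An opened box belongs to phase $i\ge1$ if the amount spent, including that box, lies in $(\theta_{i-1},\theta_i]$. It belongs to phase $0$ if that amount is at most $\theta_0$. Charge each phase with its costs and with the increase of the best reward during it. By \eqref{eq:phi}, phase $0$ contributes at most $A+3\eta\theta_0$ to $\varphi(\pi)$.

For $i\ge1$, fix a history after which $\pi$ is about to exceed total cost $\theta_{i-1}$ for the first time. These histories have total probability $\Prob(Q>\theta_{i-1})$. Define $\pi'$ to open the boxes of this history while ignoring their rewards, and then to play phase $i$ as $\pi$ would after the history. It is $\theta_i$-bounded. Its reward is at least the increase in phase $i$, and its cost exceeds that of phase $i$ by at most $\theta_{i-1}$. The conditional contribution of the phase is therefore at most
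\[
\varphi(\pi')+2\theta_{i-1}\ \le\ A+3\eta\theta_i+2\theta_{i-1}\ \le\ 6\theta_{i-1}.
\]
Summing over phases,
\[
\varphi(\pi)\ \le\ A+3\eta\theta_0+6\sum_{i\ge0}\theta_i\,\Prob(Q>\theta_i).
\]

\noindent\textbf{Choosing $\theta_0$.}
There are $\ell$ choices, and they give disjoint sequences $(\theta_i)$. The powers of two below $Q$ sum to at most $2Q$. Hence, for some choice, the last sum is at most $2K/\ell=2\eps K$. Moreover, $3\eta\theta_0\le3\cdot2^{-\ell}R\le\eps R$. We conclude that
\[
A\ \ge\ (1-4\eps)R-(1+15\eps)K\ \ge\ (1-19\eps)R-K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Read each feasible set in the preceding proofs as a legal sequence, and inclusion as the prefix relation. The width was used only in Claim~\ref{cl:dp}. The stepwise property was used only to order the boxes of a set or a batch, and now they come with an order. At each scale satisfying the hypothesis of Claim~\ref{cl:scale}, take $\pi_\theta$ to be the plan of Claim~\ref{cl:batch} itself. The proof above shows that the best of these plans and the empty strategy is $(1-19\eps)$-approximately optimal.
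\end{proof}

\section{Impossibility and Hardness Results}

The \emph{zero history} of a deterministic strategy is its run when all rewards observed are $0$. In the first two reductions, nonzero rewards are rare. The terms of second order in their probability then encode an ordering problem, whose solution can be read from the zero history.

\subsection{A Tree and One More Arc}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
We reduce from Feedback Arc Set~\cite{GJ}: order the vertices of a loopless digraph to minimize the number of backward arcs. Let there be $N\ge2$ vertices and $q\ge1$ arcs. Put $\alpha=2q+2$ and $\delta=1/(8N^3\alpha^3)$.

\smallskip\noindent\textbf{The distributions.}
For the arc numbered $a\in\{1,\dots,q\}$, every vertex chooses one even and one odd value. The tail chooses $4a$ and $4a+1$. The head chooses $4a-2$ and $4a-1$. All other vertices choose $4a-2$ and $4a+1$. The reward $X_i$ of vertex $i$ takes each of its $2q$ chosen values with probability $\delta$, the value $1$ with probability $2\delta$, and $0$ otherwise. Thus $\Prob(X_i\ne0)=\alpha\delta$.

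The probability that $0<X_i<X_j$ with different parities is $\delta^2\omega(i,j)$, where
\begin{equation}\label{eq:omega}
\omega(i,j)=q^2+2q-\one[(i,j)\text{ is an arc}]+\one[(j,i)\text{ is an arc}].
\end{equation}
Indeed, the case $X_i=1$ contributes $2q$, and values from different arcs contribute $q(q-1)$. Values from the same arc contribute $0$ if the arc is $(i,j)$, $2$ if it is $(j,i)$, and $1$ otherwise.

\smallskip\noindent\textbf{A guessing game.}
A player may look at the $X_i$ adaptively, paying $(q+1)\delta$ per look. The player then guesses the parity of $X_{\max}=\max_iX_i$, and pays $1$ for a mistake. Let $\lambda^*$ be the least expected loss. The best guess is always the parity of the largest value seen, as it is correct with probability at least $1-N\alpha\delta\geq1/2$.

Once a nonzero value has been seen, another look changes this guess with probability at most $q\delta$, which is less than its price. By backward induction, it is optimal to stop.

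If only zeros have been seen, another look changes the guess with probability $(q+2)\delta$. It reduces the error probability by at least $(q+2)\delta(1-2N\alpha\delta)\ge(q+\frac32)\delta$, which exceeds its price by $\delta/2$. The zero history has probability at least $1/2$. So a player who leaves a variable unseen on that history loses at least $\lambda^*+\delta/4$.

Any other player follows some order on the zero history, and does best by stopping at the first nonzero value. The expected price of the looks is then the same for all orders. A mistake requires at least two nonzero variables. Three or more occur with probability at most $(N\alpha\delta)^3=\delta^2/8$. By \eqref{eq:omega}, an order with $r$ backward arcs therefore has loss in
\[
[\lambda(r),\ \lambda(r)+\delta^2/8],\qquad \lambda(r)=\lambda(0)+2r\delta^2(1-\alpha\delta)^{N-2},
\]
where $\lambda(0)$ is computable and independent of the order. Since $\lambda(r+1)-\lambda(r)\ge\delta^2$, we obtain:
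\begin{quote}
$(*)$ A deterministic player with loss below $\lambda^*+7\delta^2/8$ follows, on the zero history, a full order with the minimum number of backward arcs.
\end{quote}

\noindent\textbf{The instance.}
Put $G=2q+1$, $\kappa=\delta/(8N(q+1))$ and $\rho=\kappa/(4G)$. A free empty root has these children:
\begin{itemize}
\item a box for each vertex $i$, with reward $X_i$ and cost $\rho(q+1)\delta$;
\item a box $P_0$ of cost $2G$, with reward $U_0$ uniform on $\{1,3,\dots,2G-1\}$;
\item a box $P_1$ of cost $2G+\rho$, with reward $U_1$ distributed as $U_0$ plus an independent fair sign $\pm1$.
\end{itemize}
One last box $D$ has parents $P_0$ and $P_1$. It is free, and its reward is $10G$ with probability $1-\kappa$ and $0$ otherwise.

Let $f_s(y)=\E[y\vee U_s\vee X_D]-c_{P_s}$. For an integer $y\in[0,2G-1]$, the difference $\E[y\vee U_1]-\E[y\vee U_0]$ is $1/(2G)$ if $y$ is odd, and $0$ if $y$ is even. So $f_1(y)-f_0(y)$ equals $\rho$ for odd $y$ and $-\rho$ for even $y$. Choosing a parent of $D$ thus amounts to guessing a parity, with penalty $\rho$. Put $\Phi=\E[f_0(X_{\max})\vee f_1(X_{\max})]$.

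A strategy $\pi$ defines a player as follows. The player copies the looks of $\pi$ until $\pi$ opens some $P_s$, and then guesses parity $s$. If $\pi$ stops first, the player guesses even. If this player has loss $\lambda_\pi$, then
\[
\val(\pi)\le\Phi-\rho\lambda_\pi .
\]
To see this, note that opening the other parent adds at most $2G$ to the reward and costs at least $2G$. So, given all the $X_i$, the final reward minus the cost of the parents has expectation at most $f_s(X_{\max})$. Stopping without a parent earns at most $2G\le f_0(X_{\max})$.

Conversely, play the game optimally, and then open the chosen parent and $D$. If $X_D=0$, open all remaining vertex boxes. The expected cost of this last step is at most $\kappa N\rho(q+1)\delta=\rho\delta^2/8$. Hence the optimum is at least $\Phi-\rho(\lambda^*+\delta^2/8)$.

A strategy within $\rho\delta^2/2$ of the optimum therefore has $\lambda_\pi\le\lambda^*+5\delta^2/8$. By $(*)$, it solves Feedback Arc Set. All numbers in the instance are ratios of polynomially bounded integers. Since rewards are at most $10G$, an FPTAS run with $\eps=\rho\delta^2/(20G)$ would reach the required accuracy.
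\end{proof}

\begin{remark}\label{rem:ratio}
Give the root the cost $\Phi-\rho(\lambda(r)+\delta^2/2)$. By the same bounds, opening it is profitable if some order has at most $r$ backward arcs, and strictly unprofitable otherwise. So for a tree plus one arc, it is NP-hard to obtain any positive fraction of the optimal value. The benchmark in Theorem~\ref{thm:main} cannot be replaced by an ordinary ratio.
\end{remark}

\subsection{A Cardinality Constraint}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
We reduce from Exact Cover by 3-Sets~\cite{GJ}. Let $T_1,\dots,T_n$ be triples covering $\{1,\dots,q\}$, where $3$ divides $q$ and $n>q/3$. Put $\alpha=4q+2$ and $\delta=1/(4n^2\alpha^4)$.

Box $j$ has reward $v\in\{1,\dots,2q+1\}$ with probability $\delta a_j(v)$, and $0$ otherwise. To define $a_j$, start with $a_j\equiv2$. Then, for each $x\in T_j$, move one unit from each of $2x-1$ and $2x+1$ to $2x$. Every box is nonzero with probability $\alpha\delta$. For integers $y\ge0$,
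\[
\E(X_j-y)_+=\delta\big(g(y)-\one[y/2\in T_j]\big),\qquad g(y)=2\sum_{v=1}^{2q+1}(v-y)_+\le\alpha^2 .
\]

Opening more boxes never hurts, so we may extend any strategy to open exactly $n-1$ boxes. Let $b$ be the box it leaves closed, and $y$ its best reward. Its value is $\E\max_jX_j-\delta\Lambda$, where
\[
\Lambda=\E\big[g(y)-\one[y/2\in T_b]\big].
\]
Let $j_1,\dots,j_{n-1}$ be its order on the zero history, and $j_n$ the remaining box. Put $V_t=\bigcup_{s>t}T_{j_s}$. We split $\Lambda$ by the number of nonzero rewards seen.

The zero history contributes the same amount for every order. Two or more nonzero rewards contribute between $0$ and $\alpha^2(n\alpha\delta)^2=\delta/4$. Seeing only one nonzero reward, of value $v$ at step $t$, has probability $\delta a_{j_t}(v)(1-\alpha\delta)^{n-2}$. In that case $b\in\{j_{t+1},\dots,j_n\}$, so the integrand is at least $g(v)-\one[v/2\in V_t]$. A suitable choice of $b$ gives equality.

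The sum $\sum_va_j(v)g(v)$ is the same for all $j$. This is because all sets have size $3$ and $g$ has second difference $2$ at each $2x$. Also,
\[
\sum_{t<n}\sum_{x\in V_t}a_{j_t}(2x)=2\sum_{t<n}|V_t|+2\sum_{t<n}|T_{j_t}\cap V_t|=2\sum_{t<n}|V_t|+2(3n-q).
\]
So, for a constant $\Lambda_0$ independent of the order,
\[
\Lambda\ \ge\ \Lambda_0-2\delta(1-\alpha\delta)^{n-2}\sum_{t<n}|V_t|,
\]
and for every order some strategy attains this bound up to $\delta/4$. The coefficient of the sum has absolute value at least $\delta$. Thus a strategy within $\delta^2/2$ of the optimum maximizes $\sum_t|V_t|$.

Finally, $|V_t|\le\min\{3(n-t),q\}$, with equality for all $t$ exactly when the last $q/3$ triples form an exact cover. The numbers in the instance and the required accuracy are again ratios of polynomially bounded integers.
\end{proof}

\subsection{The Dependence on $\eps$}

We make an optimal strategy record a random string of $T$ symbols, which selects a clause to be checked. The stakes grow from stage to stage, compensating for the small probability of continuing.

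\begin{proof}[Proof of Theorem~\ref{thm:eth}]
It is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment satisfies at most a $0.88$ fraction of the clauses~\cite{hastad}. Repeat the clauses almost equally often to obtain exactly $2^T$ clauses, with $T$ logarithmic in the size and $0.88$ replaced by $0.9$. Index the clauses by $\{1,2\}^T$.

\smallskip\noindent\textbf{The constraint.}
The player may stop at any time, and otherwise must proceed as follows. First, for each variable in turn, open one of two free empty boxes, which fixes an assignment. Then come stages $J=1,\dots,T$. In each, open a \emph{signal} box, followed by one of three boxes: \emph{answer 1}, \emph{answer 2} or \emph{exit}. Nothing may be opened after an exit. After $T$ answers, a \emph{prize} box may be opened if the assignment satisfies the clause indexed by the answers.

The boxes occupy slots in a fixed order, so the constraint is stepwise. It has width $O(2^T)$: guess the clause, scan the boxes in order, and keep $O(1)$ further bits.

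\smallskip\noindent\textbf{Rewards and costs.}
Let $h=1/(25T)$ and $s_J=(2h)^{-J}$. Put $\beta_{T+1}=1$ and $\beta_J=(1-2h)(\beta_{J+1}-2h)$, so that $\beta_J\in[4/5,1]$. For $0\le y\le3s_{J-1}$, define
\[
V_J(y)=3s_{J-1}-\beta_J(3s_{J-1}-y)\ \ge\ y .
\]
We arrange that, without the prize, $V_J(y)$ is the optimal final reward minus future costs when stage $J$ begins with best reward $y$. This holds for $J=T+1$.

Describe stage $J$ in units of $s_J$, and write $\beta=\beta_{J+1}$ and $f(y)=V_{J+1}(y)=3-\beta(3-y)$. The signal is $1$ or $2$ with probability $h$ each, and $0$ otherwise. The other three boxes have reward $3$ or $0$:
\[
\begin{array}{l|c|c|l}
&\Prob(\text{reward }3)&\text{cost}&\text{worth of this choice, given best reward }y\\\hline
\text{exit}&1-\beta+2h&4h&f(y)+h(2-2y)\\
\text{answer 1}&h/\beta&3h/2&f(y)+h(3/2-y)\\
\text{answer 2}&0&0&f(y)
\end{array}
\]
After the signal, either $y\le6h\le1/4$, or $y=1$, or $y=2$. The best choices are exit, answer 1 and answer 2, respectively. Call these choices \emph{honest}. Each beats the other two by at least $h/4$, and is at least as good as stopping.

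Averaged over the signal, the worth of honest play is affine in the previous best reward. Its slope is $\beta_J$ and its intercept is at least $h(f(1)+f(2))\ge3h$. The intercept of $V_J$ is $6h(1-\beta_J)\le3h$. Let the signal cost the difference of these intercepts. This gives $V_J$, as required.

The prize is free, and pays $100s_T$ with probability $h/400$. Opening it gains between $0.97\cdot hs_T/4$ and $hs_T/4$. All numbers have $O(T\log 2T)$ bits.

\smallskip\noindent\textbf{Analysis.}
Fix the assignment. Let $p$ be the fraction of satisfied clauses among those whose index begins with the answers given so far. We claim that the optimal worth before stage $J$ is at most $V_J(y)+hs_{J-1}p/4$. This is clear for $J=T+1$.

In stage $J$, a dishonest choice loses at least $hs_J/4$. By induction, it recovers at most that much through the prize. So the bound for the honest choice also bounds the others. Let $p_1,p_2$ be the fractions after the two answers. Averaging over the signal, the prize term is $h\cdot hs_J(p_1+p_2)/4=hs_{J-1}p/4$. This proves the claim.

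A strategy whose assignment satisfies at most a $0.9$ fraction thus has value at most $V_1(0)+0.225h$. So does one that stops before completing an assignment. On the other hand, honest play with a satisfying assignment has value at least $V_1(0)+0.2425h$. It reaches stage $J$ with probability $(2h)^{J-1}$, so its expected reward is at most
\[
\sum_{J=1}^T(2h)^{J-1}\,3s_J+h/4\ \le\ 38T^2 .
\]
Take $\eps=10^{-5}T^{-3}$, so that $38T^2\eps<0.01h$. If the formula is satisfiable, a $(1-\eps)$-approximately optimal strategy begins by choosing an assignment that satisfies more than a $0.9$ fraction. This decides the promise problem.

Since $T=\Theta(\log L)$, the running time in the statement would be $2^{L^{o(1)}}$. The reduction from 3-SAT is polynomial, so this contradicts ETH.
\end{proof}

\subsection{Constraints of Large Width}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
(i) In Group Steiner Tree on a rooted tree, we seek a cheapest rooted subtree meeting each of several given groups of nodes. For every fixed $\delta>0$, it has no polynomial-time $\log^{2-\delta}N$-approximation, where $N$ is the input size, unless NP has quasi-polynomial Las Vegas algorithms~\cite{HK}. Move each edge cost to its lower endpoint. We may assume the optimum $c^*$ is positive, and guess $\hat c\in[c^*,2c^*]$.

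Suppose $k$ groups are still uncovered. Make each node an empty box, with its cost multiplied by $\mu=Ck/(2\hat c)$. For each uncovered group, add a free box that requires any one member of the group. Its reward is $2k$ with probability $1/(2k)$, and $0$ otherwise.

Opening an optimal subtree and all group boxes gives reward at least $2k(1-e^{-1/2})>k/2$ at cost at most $Ck/2$. So a $C$-approximately optimal strategy has positive value. It gains nothing after its first nonzero reward. Hence
\[
0<\sum_tq_t\big(\one[b_t\text{ is a group box}]-c_{b_t}\big),
\]
where $b_1,b_2,\dots$ is its zero history and $q_t$ is the probability of seeing only zeros before step $t$. The $q_t$ are nonincreasing. Summation by parts gives a prefix on which the unweighted sum is positive.

This prefix contains a rooted subtree that meets some number $r\ge1$ of uncovered groups, at original cost below $r/\mu=2\hat c\,r/(Ck)$. Repeating covers all groups at cost $O(c^*\log N/C)$. For $C=(\log n)^{-1+\delta}$, this contradicts the cited result with $\delta/2$ in place of $\delta$.

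(ii) Take a graph with $N$ vertices. For each vertex $v$, form a path with an empty box $(v,e)$ for each incident edge $e$. End the path with a box whose reward is $N$ with probability $1/N$, and $0$ otherwise. All boxes are free. The partition matroid permits at most one of the two boxes of each edge.

The final boxes opened on the zero history correspond to an independent set $I$, and the value of the strategy is at most $|I|$. Conversely, any independent set $I$ gives a strategy of value at least $|I|/2$. So a $C$-approximately optimal strategy yields a $2/C$-approximation for Independent Set. Here $n\le N^2$, and approximating Independent Set within $N^{1-\delta}$ is NP-hard~\cite{zuckerman}.
\end{proof}

\section{Conclusion and Further Directions}

For precedence graphs of bounded treewidth the problem has an EPTAS. Unless $\mathrm P=\mathrm{NP}$, it has neither an exact polynomial algorithm nor an FPTAS, even one arc away from a tree. For general width, the running time of our scheme has the right doubly exponential form under ETH.

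Several questions remain. Our upper and lower bounds do not match in the power of $1/\eps$. The lower bound uses polynomial width, so a faster scheme may exist for bounded treewidth. For a tree with a cardinality constraint we obtain a PTAS, and do not know whether there is an EPTAS. The best factor achievable in polynomial time for arbitrary DAGs is also open.

\end{document}
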